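\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Cone and contraction theorem without finiteness]
{Cone and contraction theorem over complex analytic spaces without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
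\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fujino's cone and contraction theorem for a projective morphism $X\to Y$ of complex analytic spaces is stated over a compact set $W\subset Y$ for which $N^1(X/Y;W)$ is finite-dimensional. We prove a cone and contraction theorem over every compact set, with the optimal length bound and an exact criterion for a face to be contractible. We then remove the compact set. Over a Stein base the theorem holds globally, with no shrinking and for any relative Picard number, provided that the Kleiman--Mori cone contains no line. This condition cannot be dropped: we construct a complex manifold, projective over a Stein space and with relatively ample anticanonical bundle, that has no extremal ray and no elementary contraction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mori's theory of extremal rays \cite{mori} was carried over to projective morphisms of complex analytic spaces by Nakayama \cite{nak1}, for kawamata log terminal pairs. Fujino proved the cone and contraction theorem for arbitrary normal pairs \cite[Theorem 1.2]{F1}, and then for quasi-log complex analytic spaces \cite{F2}. His theorems concern the curves lying over a subset $W$ of the base, and they make two assumptions: $W$ is compact, and $N^1(X/Y;W)$ is finite-dimensional. The second does not follow from the first \cite[Example 11.9]{F1}. The first forces one to shrink the base.

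The steps of a minimal model program with scaling can be glued over a non-compact base. See Lyu--Murayama \cite{LM}, Enokizono--Hashizume \cite{EH} and Hashizume \cite{has}, and the earlier work of Koll\'ar \cite{kol} and Villalobos-Paz \cite{vil}. In that approach one contracts the whole face cut out by the scaling class, and the global cone is not described. Here we study the cone itself when one or both of the two assumptions are dropped.

\begin{say}[Setting]\label{setting}
Throughout, $\pi\colon X\to Y$ is a projective morphism from a normal complex variety to a complex analytic space, and $\Delta\geq 0$ is an $\R$-divisor for which $\omega:=K_X+\Delta$ is $\R$-Cartier. Let $W$ be an \emph{arbitrary} subset of $Y$. We require $\omega$ to be an $\R$-line bundle over a neighborhood of $W$, which is automatic when $W$ is compact. We put
\[
d:=\max_{w\in W}\dim \pi^{-1}(w)\leq \dim X .
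\]
A \emph{curve} is an irreducible compact curve mapped to a point of $W$. As in \cite[Section 11]{F1}, let
\[
A^1=A^1(X/Y;W):=\varinjlim_{U\supset W}\Pic(\pi^{-1}(U))/{\equiv_W},
\qquad N^1:=A^1\otimes\R ,
\]
where $U$ is open and $\equiv_W$ means equality of degrees on all curves. We give
\[
N_1:=\Hom(A^1,\R)
\]
the topology of pointwise convergence. The closed convex cone spanned by the curves is $\NE=\NE(X/Y;W)\subset N_1$. The one spanned by the curves in the non-lc locus $\Nlc=\Nlc(X,\Delta)$ is $\NE_{\Nlc}$. If $\dim N^1<\infty$, these are the cones of \cite{F1}.
\end{say}

\begin{defn}\label{defs}
A \emph{face} is a convex subcone $F\subset\NE$ such that $z,z'\in\NE$ and $z+z'\in F$ imply $z,z'\in F$. An \emph{extremal ray} is a face which is a half-line. We call a face $F$
\begin{itemize}
\item \emph{negative} if $F\cap(\NE_{\omega\geq0}+\NE_{\Nlc})=\{0\}$;
\item \emph{exposed} if $F=\NE\cap D^\perp$ for some nef $D\in N^1$;
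\item \emph{isolated} if there is no sequence of curves $C_i$ with $[C_i]\notin F$ such that the points $\pi(C_i)$ converge in $W$ and the classes $[C_i]$ converge to an element of $F$.
\end{itemize}
A \emph{contraction} over an open set $U$ is a proper $U$-morphism $\varphi\colon\pi^{-1}(U)\to Z$ with $\cO_Z\simeq\varphi_*\cO_{\pi^{-1}(U)}$, where $Z$ is projective locally over $U$. We say that it has \emph{projective target} if $Z\to U$ is projective. It is a \emph{contraction of $F$} if $U\supset W$ and the following hold.
\begin{itemize}
\item[(i)] A curve $C$ is contracted if and only if $[C]\in F$.
\item[(ii)] A line bundle over a neighborhood of $W$ that has degree zero on these curves is the pull-back of a line bundle on $Z$, over a possibly smaller neighborhood of $W$.
\end{itemize}
When $W=Y$, no shrinking takes place.
\end{defn}

\subsection{Main theorem}
Our first result removes the assumption on $\dim N^1$.

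\begin{thm}[Cone and contraction theorem]\label{main}
Let $W$ be any compact subset of $Y$, and let $\{R_j\}$ be the set of negative extremal rays of $\NE$.
\begin{itemize}
\item[(1)] We have
\[
\NE=\NE_{\omega\geq0}+\NE_{\Nlc}+\overline{\textstyle\sum R_j}.
\]
\item[(2)] Each $R_j$ is spanned by a rational curve $C_j$ with $0<-\omega\cdot C_j\leq d+1$.
\item[(3)] Let $\mathcal A\in N^1$ be ample over $W$. The classes $[C_j]$ with $(\omega+\mathcal A)\cdot C_j<0$ lie in a compact set on which each element of $N^1$ takes only finitely many values.
\item[(4)] A closed negative face has a contraction if and only if it is isolated. It has a contraction with projective target if and only if it is exposed. For a finite-dimensional negative face, these two conditions are equivalent.
\item[(5)] Let $(X,\Delta)$ be log canonical. Let $H$ be either an $\R$-line bundle that is ample over $W$, or an effective $\R$-Cartier $\R$-divisor with $(X,\Delta+H)$ log canonical. Suppose that $\omega+H$ is nef over $W$ and $\omega$ is not, and let $\lambda$ be the least $t\geq0$ for which $\omega+tH$ is nef over $W$. Then $(\omega+\lambda H)\cdot R_j=0$ for some $j$.
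\end{itemize}
\end{thm}

\begin{rem}
If $\dim N^1<\infty$, then the closure in (1) is superfluous, the set in (3) is finite, and every face is isolated. So Theorem \ref{main} contains \cite[Theorem 1.2]{F1}, with $2\dim X$ replaced by $d+1$. This bound is attained by $\PP^d\times Y\to Y$. Its algebraic input is due to Jovinelly, Lehmann and Riedl \cite{JLR}, in the form given in \cite{FJLR}.

In infinite dimension, the changes in (1), (3) and (4) are unavoidable. There may be uncountably many $R_j$, none of them contractible (Example \ref{ex-cantor}). Even the class of a curve need not be a countable sum of extremal classes (Example \ref{ex-bernoulli}).
\end{rem}

Next we remove the compact set.

\begin{thm}[Global contraction theorem]\label{global-contr}
If $W$ is open, or if $\dim N^1<\infty$, then every closed negative face has a contraction.
\end{thm}

A cone that contains a line has no extremal ray. Over a Stein base, this is the only obstruction to the cone theorem.

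\begin{thm}[Global cone theorem]\label{global-cone}
Assume either that $W=Y$ is holomorphically convex, for example Stein, or that $W$ is arbitrary and $\dim N^1<\infty$. Suppose that $\NE$ contains no line, and let $\{R_j\}$ be the set of its negative extremal rays.
\begin{itemize}
\item[(1)] We have $\NE=\NE_{\omega\geq0}+\NE_{\Nlc}+\sum R_j$, where $\sum$ denotes finite sums.
\item[(2)] Each $R_j$ is spanned by a rational curve $C_j$ with $0<-\omega\cdot C_j\leq d+1$.
\item[(3)] There is a line bundle $\mathcal A$, ample over $W$, such that for every $\eps>0$ only finitely many $R_j$ are $(\omega+\eps\mathcal A)$-negative.
\item[(4)] Every finite-dimensional negative face has a contraction with projective target.
\end{itemize}
\end{thm}

The cone contains no line exactly when every line bundle is a difference of two nef classes. For algebraic morphisms, and for compact $W$, this always holds. Over a Stein space it can fail, and then Mori's theorem fails even for manifolds.

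\begin{thm}\label{counter}
There is a projective bimeromorphic morphism $\pi\colon X\to Y$, not an isomorphism, from an eight-dimensional complex manifold onto a normal Stein variety, with $-K_X$ $\pi$-ample, that has the following properties for $W=Y$.
\begin{itemize}
\item[(1)] Neither $\NE$ nor the convex cone spanned by the curves, before taking the closure, has an extremal ray.
\item[(2)] Every contraction $X\to Z$ over $Y$ other than an isomorphism factors as $X\to Z'\to Z$, where $X\to Z'$ is a contraction and neither arrow is an isomorphism.
\end{itemize}
In a second example of the same kind, $\dim N^1=2$ and $\NE$ is a half-plane.
\end{thm}

Property (2) does not mention a cone, so no other definition of the Kleiman--Mori cone can restore elementary contractions.

\begin{rem}
For a general subset $W$, the absence of lines does not imply Theorem \ref{global-cone} (2); see Example \ref{ex-subset}. We do not know whether holomorphic convexity can be omitted when $W=Y$.
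\end{rem}

Section \ref{sec-prelim} recalls the theorem of \cite{F1} over one point, on which our proofs rest. Section \ref{sec-cones} treats the cone over a compact set, and Section \ref{sec-contr} gives the criterion for contractibility. In Section \ref{sec-faces} we approximate faces by rational curves of bounded length. Section \ref{sec-stein} contains the main step for Theorem \ref{global-cone}: a Baire category argument in the Picard group shows that every element of $\NE$ lies in a finite-dimensional face. The positive results are assembled in Section \ref{sec-proof}, and the examples are in Section \ref{sec-ex}.

Complex analytic spaces are taken to be Hausdorff and second-countable, hence metrizable. Statement numbers in \cite{F1} refer to version 0.13.

\section{Preliminaries}\label{sec-prelim}

\begin{say}[Notation]\label{notation}
We fix a $\pi$-ample line bundle $A$ and write $X_w=\pi^{-1}(w)$. A curve $C$ is \emph{short} if it is rational and $0<-\omega\cdot C\leq d+1$. For $D,D'\in N^1$ we write $D\geq D'$ if $D-D'$ is nef, that is, non-negative on all curves.

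The space $N_1$ is the full linear dual of $N^1$, and its continuous dual is $N^1$. By the bipolar theorem, $\NE$ consists of all linear forms that are non-negative on the nef classes. Hence $\NE$ contains no line if and only if the nef classes span $N^1$. This holds as soon as a negative face exists, because every face contains every line of $\NE$ through the origin.

We write $\langle F\rangle$ for the linear span of a face $F$, and $F^\perp\subset N^1$ for its annihilator. Then $F=\NE\cap\langle F\rangle$. If $F$ is finite-dimensional, it is therefore closed, and it consists of the elements of $\NE$ killed by $F^\perp$.
\end{say}

For $w\in W$, the cone $\NE_w:=\NE(X/Y;\{w\})$ is finite-dimensional, and $A$ is positive on $\NE_w\setminus\{0\}$.

\begin{thm}[\cite{F1}, \cite{FJLR}]\label{local}
Let $G$ be a negative face of $\NE_w$.
\begin{itemize}
\item[(1)] The face $G$ is spanned by finitely many short curves in $X_w$.
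\item[(2)] It has a contraction. There is a line bundle $H$ near $X_w$, nef on $X_w$, with $G=\NE_w\cap H^\perp$. Over a neighborhood of $w$, every such $H$ is the pull-back of a relatively ample line bundle on the target.
\item[(3)] For such an $H$ there are $a,\eps>0$ such that $aH-\omega-\eps A$ and $(H-\eps A)|_{\Nlc}$ are ample over a neighborhood of $w$.
\end{itemize}
\end{thm}

\begin{proof}
Part (2) is contained in \cite[Theorems 1.2 (4), 12.1 and 12.2]{F1} and their proofs. Part (3) follows from Kleiman's criterion and the openness of ampleness \cite[Lemma 3.2, Theorem 11.5 and Remark 11.8]{F1}. Part (1) is \cite[Theorem 1.2]{F1}, except for the bound $d+1$.

For the bound, contract an extremal ray of $G$. Let $E\subset X_w$ be a positive-dimensional irreducible component of a fiber of this contraction. Then $E\not\subset\Nlc$, and the proof of \cite[Theorem 13.1]{F1} shows that $[E,\omega|_E]$ is a projective quasi-log scheme with $-\omega|_E$ ample. By \cite[Theorem 2.1]{FJLR}, such an $E$ is covered by rational curves $C$ with $0<-\omega\cdot C\leq\dim E+1$.
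\end{proof}

Since $\NE_w$ is spanned by its extremal rays, we obtain
\begin{equation}\label{eq-local}
\NE_w=(\NE_w)_{\omega\geq0}+(\NE_w)_{\Nlc}+\sum_{C\subset X_w\text{ short}}\R_{\geq0}[C].
\end{equation}
For a face $F$ of $\NE$, let $F_w$ be its inverse image under the natural map $\NE_w\to\NE$. This map preserves $A$-degrees, so it kills no non-zero element. Thus $F_w$ is a negative face if $F$ is.

\begin{lem}\label{fg}
If $W'$ is a compact subset of an open set $U\subset Y$, then the group $\Pic(\pi^{-1}(U))/{\equiv_{W'}}$ is finitely generated. In particular, $A^1$ is countable when $W$ is compact.
\end{lem}

\begin{proof}
Choose a compact semianalytic set $W''$ with $W'\subset W''\subset U$. The group is a subquotient of $A^1(X/Y;W'')$, which is finitely generated by Nakayama's finiteness (\cite[Chapter II, 5.19]{nak2}, \cite[Remark 1.6 and Theorem 11.10]{F1}). For the second assertion, note that a compact set has a countable basis of neighborhoods.
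\end{proof}

\begin{lem}\label{limit}
Let $C_i$ be curves of bounded $A$-degree with $\pi(C_i)\to w$. After passing to a subsequence, there is an effective $1$-cycle $C\neq0$ on $X_w$ with the following property: for each line bundle $L$ near $X_w$, we have $L\cdot C_i=L\cdot C$ for $i\gg0$.
\end{lem}

\begin{proof}
Over a neighborhood of $w$, a multiple of $A$ embeds $X$ in $\PP^n\times U$, with $U$ open in some $\C^k$. The $C_i$ have bounded degree in $\PP^n$. So a subsequence converges, as currents, to an effective cycle $C$ supported on $X_w$ \cite{bishop}. By a partition of unity, a Chern form of $L$ extends to a smooth form near $X_w$ in $\PP^n\times U$. Hence the integers $L\cdot C_i$ converge to $L\cdot C$. Taking $L=A$ shows that $C\neq 0$.
\end{proof}

\begin{lem}\label{rigid}
Two contractions that contract the same curves of $X_w$ are isomorphic over a neighborhood of $w$.
\end{lem}

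\begin{proof}
Call them $\varphi\colon X\to Z$ and $\varphi'\colon X\to Z'$, and let $Z''$ be the image of $X$ in $Z\times_YZ'$. The fibers of $\varphi$ in $X_w$ are connected and projective, so $\varphi'$ maps each of them to a point. Hence $q\colon Z''\to Z$ is finite over a neighborhood of $w$. There it is an isomorphism, since $\cO_Z\subset q_*\cO_{Z''}\subset\varphi_*\cO_X=\cO_Z$. The same applies to $Z''\to Z'$.
\end{proof}

\section{Kleiman--Mori cones}\label{sec-cones}

To pass from real classes to line bundles, we will use the following property.
\begin{itemize}
\item[(Q)] For $z\in\NE$, $D\in N^1$ and $\eps>0$, there is a $\Q$-line bundle $D'\geq D$ with $D'\cdot z<D\cdot z+\eps$.
\end{itemize}

\begin{lem}\label{base}
Let $W$ be compact and let $\mathcal A\in N^1$ be ample over $W$.
\begin{itemize}
\item[(1)] For each $L\in N^1$ there is an $m>0$ with $m\mathcal A\geq\pm L$.
\item[(2)] The class $\mathcal A$ is positive on $\NE\setminus\{0\}$, and $\{z\in\NE\mid\mathcal A\cdot z=1\}$ is compact.
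\item[(3)] Every closed face is the closed convex cone spanned by its extremal rays. A finite sum of closed convex subcones of $\NE$ is closed.
\item[(4)] The classes of curves of $\mathcal A$-degree at most $b$ have compact closure. Each element of $N^1$ takes only finitely many values on this closure.
\item[(5)] Property {\rm(Q)} holds.
\end{itemize}
\end{lem}

\begin{proof}
For $w\in W$, the classes $m\mathcal A\pm L$ are ample on $X_w$ for large $m$, hence over a neighborhood of $w$. Compactness of $W$ gives (1). Thus $|L\cdot z|\leq m\mathcal A\cdot z$ on $\NE$, and (2) and (4) follow from Tychonoff's theorem and the integrality of degrees.

Part (3) follows from (2), the Krein--Milman theorem, and the compactness of the convex hull of finitely many compact convex sets.

For (5), write $D=\sum t_jL_j$ with $L_j\in A^1$ and $mA\geq\pm L_j$. Take $D'=\sum t'_jL_j+\delta A$, where $\delta>0$ is small and rational, and the $t_j'$ are rational with $m\sum|t_j-t_j'|\leq\delta$.
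\end{proof}

\section{Contraction theorem}\label{sec-contr}

In this section $W$ is arbitrary.

\begin{thm}\label{criterion}
A closed negative face $F$ has a contraction if and only if it is isolated.
\end{thm}

\begin{proof}
\setcounter{step}{0}
\begin{step}
Suppose that $F$ has a contraction. Let $C_i$ be curves with $\pi(C_i)\to w\in W$ whose classes converge to an element of $F$. Their $A$-degrees are bounded. Pass to a subsequence and take $C$ as in Lemma \ref{limit}. Then $[C]\in F$, so all components of $C$ are contracted. Let $H$ be the pull-back of a line bundle on the target that is relatively ample near $w$. For large $i$ we get $H\cdot C_i=H\cdot C=0$, and so $[C_i]\in F$. Thus $F$ is isolated.
\end{step}

\begin{step}
Now let $F$ be isolated. For $w\in W$, let $\varphi_w$ be the contraction of $F_w$, and take $H$ as in Theorem \ref{local}. We claim that
\begin{equation}\label{eq-nearby}
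F_{w'}=\NE_{w'}\cap H^\perp\qquad\text{for all $w'\in W$ near $w$}.
\end{equation}
By Theorem \ref{local} (2) and (3), the right-hand side is a negative face of $\NE_{w'}$ for $w'$ near $w$. So both sides are spanned by short curves. If the claim fails, there are short curves $C_i$ with $\pi(C_i)\to w$, each satisfying exactly one of the conditions $[C_i]\in F$ and $H\cdot C_i=0$.

We check that their degrees are bounded. If $H\cdot C_i=0$, then $\eps A\cdot C_i<d+1$ by Theorem \ref{local} (3). Suppose instead that $[C_i]\in F$ and $A\cdot C_i\to\infty$ along a subsequence. Apply Lemma \ref{base} (1) to the compact set $\{w\}\cup\{\pi(C_i)\}_i$. It shows that the classes $[C_i]/(A\cdot C_i)$ are pointwise bounded, so they have a cluster point $z$. Then $z\in F$, $A\cdot z=1$ and $\omega\cdot z=0$, which is impossible.

Pass to a subsequence and take $C$ as in Lemma \ref{limit}. For $i\gg0$ we have
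\[
[C_i]\in F\iff [C]\in F\iff H\cdot C=0\iff H\cdot C_i=0 .
\]
The first equivalence holds because $F$ is closed and isolated. This contradiction proves \eqref{eq-nearby}.
\end{step}

\begin{step}
An isomorphism between two contractions is unique if it exists. So the isomorphism classes of contractions over open subsets of $Y$ form a sheaf of sets. By \eqref{eq-nearby} and Lemma \ref{rigid}, the germs of the $\varphi_w$ form a continuous section of this sheaf over $W$. A section over any subset of a metrizable space extends to a neighborhood \cite[Chapitre II, Th\'eor\`eme 3.3.1]{god}. We obtain a contraction $\varphi$ satisfying (i) of Definition \ref{defs}.

Let $L$ be as in (ii). By Theorem \ref{local}, over a neighborhood of each $w\in W$ the sheaf $\varphi_*L$ is invertible and $\varphi^*\varphi_*L\to L$ is an isomorphism. The same holds over the union of these neighborhoods, which proves (ii).\qedhere
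\end{step}
\end{proof}

\begin{cor}\label{support}
Let $F$ be a closed negative face and let $H\in F^\perp$ be a $\Q$-line bundle. Suppose that, for some $c>0$, the class $H-cA$ is non-negative on $\NE_{\omega\geq0}$, on $\NE_{\Nlc}$, and on every short curve outside $F$. Then $F$ has a contraction with projective target.
\end{cor}

\begin{proof}
We may assume that $H$ is a line bundle. By \eqref{eq-local}, $H$ is nef and $\NE_w\cap H^\perp=F_w$ for all $w\in W$. In particular, $H\cdot C\geq1$ for every curve outside $F$. So $F$ is isolated and has a contraction. The line bundle $H$ descends to the target. By Theorem \ref{local} (2) and Lemma \ref{rigid}, the descended line bundle is ample over a neighborhood of each $w\in W$.
\end{proof}

\section{Extremal rational curves}\label{sec-faces}

In this section $W$ is still arbitrary. We fix a non-zero finite-dimensional negative face $F$ and a point $z$ in its relative interior. Note that if $N$ is nef and $N\cdot z$ is small, then the restriction of $N$ to $\langle F\rangle$ is small.

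Part (1) of the next lemma is the standard Hahn--Banach description of extremal positive functionals.

\begin{lem}\label{HB}
\begin{itemize}
\item[(1)] For $B_1,\dots,B_r\in F^\perp$ and $\eps>0$, there is a nef class $N$ with $N\geq\pm B_i$ for all $i$ and $N\cdot z<\eps$.
\item[(2)] Let $K\subset\NE$ be a closed convex cone with $K\cap F=\{0\}$. For $D\in N^1$, there is a $B\in F^\perp$ such that $B-D$ is non-negative on $K$.
\item[(3)] For $D\in N^1$, there is a $B\in F^\perp$ such that $D\cdot C$ is bounded above on the short curves $C$ with $B\cdot C<1$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By taking sums, we may assume that $r=1$. The nef classes span $N^1$, so
\[
p(B):=\inf\{N\cdot z\mid N\geq\pm B\}
\]
is a finite seminorm on $N^1$. By the Hahn--Banach theorem, there is an $x\in N_1$ with $|B\cdot x|\leq p(B)$ for all $B$ and $B_1\cdot x=p(B_1)$. For nef $N$ we have $p(N)\leq N\cdot z$, so $z\pm x\in\NE$. As $F$ is a face, $z\pm x\in F$. Hence $p(B_1)=B_1\cdot x=0$.

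(2) Restrict to $\langle F\rangle$ the classes that are non-negative on $K$. This gives a convex cone in the finite-dimensional space $\langle F\rangle^*$. Its dual cone is $K\cap\langle F\rangle=\{0\}$, so it is the whole space. Choose $B'$ non-negative on $K$ with $B'|_F=-D|_F$, and put $B=B'+D$.

(3) Choose $\delta>0$ such that $\omega+\delta D$ is negative on $F\setminus\{0\}$. By (2), there is a $B\in F^\perp$ with $B-A$ non-negative on $\NE_{\omega+\delta D\geq0}$. A curve with $B\cdot C<1$ lies outside this cone. If it is short, then $\delta D\cdot C<d+1$.
\end{proof}

\begin{thm}\label{approx}
Let $V\subset F^\perp$ be a finite-dimensional subspace. There is a closed convex cone $K\subset\NE$ with $K\cap F=\{0\}$ that contains $\NE_{\omega\geq0}$, $\NE_{\Nlc}$, and the class of every short curve not orthogonal to $V$. In particular, some short curve is orthogonal to $V$.
\end{thm}

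\begin{proof}
Let $B_1,\dots,B_k$ be a basis of $V$, written as combinations of line bundles $L_1,\dots,L_s$. Apply Lemma \ref{HB} (3) to the classes $\pm L_j$, and call the resulting classes $B_{k+1},\dots,B_r\in F^\perp$. On the short curves with $|B_i\cdot C|<1$ for all $i>k$, the integers $L_j\cdot C$ are bounded. So $B_1,\dots,B_k$ take only finitely many values on these curves. Hence there is a $c>0$ such that
\[
\max_{1\leq i\leq r}|B_i\cdot C|\geq c
\]
for every short curve $C$ not orthogonal to $V$. After rescaling the $B_i$, we may take $c=d+1$.

By Lemma \ref{HB} (2), choose $B_0\in F^\perp$ with $B_0+\omega$ non-negative on $\NE_{\Nlc}$. By Lemma \ref{HB} (1), choose $N\geq\pm B_0,\dots,\pm B_r$ with $N\cdot z$ so small that $\omega+N$ is negative on $F\setminus\{0\}$. Then $K:=\NE_{\omega+N\geq0}$ has the required properties.

If no short curve were orthogonal to $V$, then $K$ would contain all curves by \eqref{eq-local}. This would give $K=\NE$, contradicting $F\neq\{0\}$.
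\end{proof}

We say that $F$ is \emph{detected} if there is a finite-dimensional $V\subset F^\perp$ such that every short curve orthogonal to $V$ has its class in $F$.

\begin{thm}\label{projective}
Suppose that $F$ is detected, that it is spanned by classes of curves, and that {\rm(Q)} holds. Then $F$ has a contraction with projective target.
\end{thm}

\begin{proof}
Take $K$ as in Theorem \ref{approx} for a subspace that detects $F$. It contains every short curve outside $F$. Choose line bundles $L_1,\dots,L_k$ that restrict to a basis of $\langle F\rangle^*$. By Lemma \ref{HB} (2) and (1), followed by (Q), there is a nef $\Q$-line bundle $N$ such that $N-A$ and all $N\pm L_j$ are non-negative on $K$, and $N\cdot z$ is as small as we wish.

Write $N=\sum t_jL_j$ on $\langle F\rangle$. The $t_j$ are rational, since $\langle F\rangle$ has a basis of curve classes. We may assume that $\sum|t_j|\leq1/2$. Then $H:=N-\sum t_jL_j$ lies in $F^\perp$, and
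\[
H\cdot x\geq \tfrac12N\cdot x\geq\tfrac12A\cdot x\qquad\text{for $x\in K$}.
\]
So Corollary \ref{support} applies.
\end{proof}

\begin{thm}\label{compact-curve}
If $W$ is compact, then $F$ contains the class of a short curve. If $F$ is moreover isolated, then it is detected.
\end{thm}

\begin{proof}
By Lemma \ref{fg}, $F^\perp$ is the union of finite-dimensional subspaces $V_1\subset V_2\subset\cdots$. We may assume that $V_1$ contains the class given by Lemma \ref{HB} (3) for $D=A$. Let $C_i$ be any short curve orthogonal to $V_i$. Such curves exist by Theorem \ref{approx}, and their $A$-degrees are bounded.

After passing to a subsequence, $\pi(C_i)\to w\in W$ and $[C_i]\to[C]$, with $C$ as in Lemma \ref{limit}. The class $[C]$ is killed by $F^\perp$, so it lies in $F$. Thus $F_w\neq\{0\}$, and $F$ contains a short curve by Theorem \ref{local} (1).

If no $V_i$ detects $F$, we can choose all the $C_i$ outside $F$. Then $F$ is not isolated.
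\end{proof}

\section{Cones over holomorphically convex spaces}\label{sec-stein}

Over a non-compact base, there need not be a line bundle whose multiples dominate all others, and Lemma \ref{base} fails. The following theorem replaces it. Its proof adapts to the Picard group the category arguments familiar from ordered Banach spaces \cite{ando}. Step 3 is an analogue of Specker's theorem \cite{specker} on homomorphisms $\Z^{\mathbb N}\to\Z$.

\begin{thm}\label{stein}
Under the assumptions of Theorem \ref{global-cone}, the following hold.
\begin{itemize}
\item[(1)] Every element of $\NE$ lies in a finite-dimensional face.
\item[(2)] There is a line bundle $\mathcal A$, ample over $W$, such that for every $b$ the curves with $\mathcal A\cdot C\leq b$ have only finitely many classes.
\item[(3)] Property {\rm(Q)} holds.
\end{itemize}
\end{thm}

\begin{proof}
Suppose first that $\dim N^1<\infty$. Then (1) is trivial. Since $\NE$ contains no line, there is a line bundle $\mathcal A$ in the interior of the nef cone. It satisfies (2), and it gives (Q) as in Lemma \ref{base}. From now on, $W=Y$ is holomorphically convex and $\dim N^1=\infty$.

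\setcounter{step}{0}
\begin{step}[Coordinates]
Let $P$ be the image of
\[
c_1\colon\Pic(X)\to\Hom(H_2(X,\Z),\Z)\subset H^2(X,\C).
\]
It surjects onto $A^1$. We show that $P$ is closed under pointwise convergence.

By the universal coefficient theorem and the exponential sequence, a homomorphism $h\colon H_2(X,\Z)\to\Z$ lies in $P$ if and only if its image in $H^2(X,\cO_X)$ vanishes. Composing $\pi$ with the Remmert reduction of $Y$ gives a proper map $r\colon X\to S$ to a Stein space. Hence $H^2(X,\cO_X)=H^0(S,R^2r_*\cO_X)$. The germ at $s\in S$ of the image of $h$ depends only on the class of $h$ in $(R^2r_*\C)_s=H^2(r^{-1}(s),\C)$. This class is determined by finitely many values of $h$. So $P$ is closed.

The group $H_2(X,\Z)$ is countable. Therefore $P$ is the inverse limit of a sequence of surjections between finitely generated free abelian groups. These surjections split, so $P\simeq\prod_{i\geq1}\Z e_i$ as a topological group.

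We regard $P_\R:=P\otimes\R$ as a subspace of $\widehat P:=\prod_{i\geq1}\R e_i$. It contains every vector with only finitely many non-integral coordinates. Let $\|D\|_m$ be the largest absolute value of the first $m$ coordinates of $D$. The degree on a curve $C$ is continuous on $P$, so it depends on finitely many coordinates. Hence $D\cdot C$, and the relation $\geq$, make sense for $D\in\widehat P$.
\end{step}

\begin{step}[The main estimate]
We show that for each $m$ there is an $n=n(m)\geq m$ with the following property. Given $\eps>0$ and real numbers $a_i\geq0$ for $i>n$, there is an $N\in P_\R$ such that
\begin{equation}\label{eq-est}
\|N\|_m<\eps,\qquad N\cdot C\geq\sum_{i>n}a_i\,|e_i\cdot C|\quad\text{for every curve $C$}.
\end{equation}

For a positive integer $k$, let $E_k$ be the set of $L\in P$ for which there is an $M\in P_\R$ with $M\geq\pm L$ and $\|M\|_m\leq k$. The nef classes span $N^1$, so $P=\bigcup E_k$. By Baire's theorem, the closure of some $E_k$ has an interior point. Since $E_k-E_k\subset E_{2k}$, the closure of $E_{2k}$ contains every element of $P$ whose first $n(m)$ coordinates vanish, for some $n(m)\geq m$. We may take $n(m)$ strictly increasing in $m$.

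Let $i>n(m)$. Approximate $qe_i$ by an element of $E_{2k}$, where $q$ is a large integer, and divide by $q$. This gives $L_i,M_i\in P_\R$ such that
\begin{equation}\label{eq-LM}
\|L_i-e_i\|_i=0,\qquad M_i\geq\pm L_i,
\end{equation}
with $\|M_i\|_m$ as small as we wish.

Now fix $m$ and $n=n(m)$. For $i>n$, let $m_i$ be the largest integer with $n(m_i)<i$. Then $m_i\geq m$ and $m_i\to\infty$. Inductively for $i>n$, put
\[
b_i:=a_i+1+\sum_{n<j<i}b_j\,|(L_j)_i|,
\]
where $(L_j)_i$ is the $i$th coordinate of $L_j$. Then choose $L_i,M_i$ satisfying \eqref{eq-LM} and $b_i\|M_i\|_{m_i}<2^{-i}\eps$. The series $M=\sum b_iM_i$ converges in $\widehat P$, and $\|M\|_m<\eps$. For a curve $C$ we have
\begin{align*}
M\cdot C\geq\sum_{j>n} b_j|L_j\cdot C|
&\geq\sum_{j>n} b_j\Bigl(|e_j\cdot C|-\sum_{i>j}|(L_j)_i|\,|e_i\cdot C|\Bigr)\\
&=\sum_{i>n}(a_i+1)|e_i\cdot C| ,
\end{align*}
where each sum has only finitely many non-zero terms. Rounding the coordinates of $M$ beyond the $n$th to integers gives $N\in P_\R$ satisfying \eqref{eq-est}.

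Taking for $a_i$ the absolute values of the coordinates of a vector $D$, we obtain:
\begin{itemize}
\item[$(*)$] If $D\in\widehat P$ and $\|D\|_{n(m)}=0$, then for each $\eps>0$ there is an $N\in P_\R$ with $N\geq\pm D$ and $\|N\|_m<\eps$.
\end{itemize}
In particular, every element of $\widehat P$ is dominated by an element of $P_\R$.
\end{step}

\begin{step}[Proof of (1)]
Let $z\in\NE$, viewed as a linear form on $P_\R$. We claim that $z$ depends on finitely many coordinates. Otherwise, for each $m$ there is a $D_m\in P_\R$ with $\|D_m\|_{n(m)}=0$ and $D_m\cdot z=m$. By $(*)$, choose $N_m\geq\pm D_m$ with $\|N_m\|_m<2^{-m}$. The sum of the nef classes $N_m$ converges in $\widehat P$, and it is dominated by some $N\in P_\R$. Then $N\cdot z\geq m$ for all $m$, which is absurd.

Suppose that $z$ depends on the first $m$ coordinates, and let $x,\,z-x\in\NE$. For $D\in P_\R$ and $N$ as in $(*)$, we have
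\[
|D\cdot x|\leq N\cdot x\leq N\cdot z .
\]
The right-hand side tends to zero with $\eps$. So $x$ depends only on the first $n(m)$ coordinates. The non-negative multiples of such elements $x$ form a face containing $z$, and its dimension is at most $n(m)$.
\end{step}

\begin{step}[Proofs of (3) and (2)]
Keep $z$, $m$ and $n=n(m)$. Since the nef classes span $N^1$, there is an $N_0\in P_\R$ with $N_0\cdot C\geq\sum_{i\leq n}|e_i\cdot C|$ for all curves $C$.

Let $D\in P_\R$, and take $N$ as in \eqref{eq-est} with all $a_i=1$. Start from $D+\eps N_0+N$. Move its first $n$ coordinates by at most $\eps$ to rational numbers, and round the others to integers. The result is an element $D'\in P\otimes\Q$ with $D'\geq D$. Moreover, $D'\cdot z\to D\cdot z$ as $\eps\to0$. This proves (3).

Finally, take $N$ as in \eqref{eq-est} with $a_i=i$. A bound on $(N_0+N)\cdot C$ leaves only finitely many possibilities for the integer vector $(e_i\cdot C)_i$. By (3), some line bundle $\mathcal A$ dominates $N_0+N+A$. It satisfies (2).\qedhere
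\end{step}
\end{proof}

\section{Proof of Main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
An extremal ray that is not negative lies in $\NE_{\omega\geq0}$ or in $\NE_{\Nlc}$. So (1) follows from Lemma \ref{base} (3). Part (2) is Theorem \ref{compact-curve}. The curves in (3) satisfy $\mathcal A\cdot C_j<d+1$, so (3) follows from Lemma \ref{base} (4). We also note that, by (2) and Lemma \ref{base} (3), every closed negative face is the closed cone spanned by the curves that it contains.

The first assertion of (4) is Theorem \ref{criterion}. Suppose that $F=\NE\cap D^\perp$ is an exposed negative face. Choose $\delta>0$ such that $\omega+\delta A$ is negative on $F\setminus\{0\}$. The closed cone
\[
K=\NE_{\omega+\delta A\geq0}+\NE_{\Nlc}
\]
meets $F$ only in $0$. The short curves outside $K$ have bounded degree, so $D$ takes only finitely many values on them. Hence, for some $c>0$, the class $D-2cA$ is non-negative on $K$ and on every short curve outside $F$. Write $D=\sum t_jL_j$ with $L_j\in A^1$. Since curves span a dense subcone of $F$, the condition $\sum t_jL_j\in F^\perp$ is defined over $\Q$. By Lemma \ref{base} (1), a nearby rational solution satisfies the assumptions of Corollary \ref{support}. So $F$ has a contraction with projective target.

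Conversely, suppose that $F$ has such a contraction, and let $H$ be the pull-back of a relatively ample line bundle. By Lemma \ref{rigid} and Theorem \ref{local} (2), we have $\NE_w\cap H^\perp=F_w$ for all $w\in W$. Theorem \ref{local} (3) and the compactness of $W$ give $a,\eps>0$ such that $aH-\omega-\eps A$ and $(H-\eps A)|_{\Nlc}$ are nef over $W$. So $\NE\cap H^\perp$ is a closed negative face. It contains the same curves as $F$, and therefore equals $F$.

A finite-dimensional isolated negative face has a contraction with projective target, by Theorems \ref{compact-curve} and \ref{projective} and Lemma \ref{base} (5). This completes (4).

For (5), note that $\lambda>0$. By Lemma \ref{base} (3), it suffices to find an $\omega$-negative element of the face $\NE\cap(\omega+\lambda H)^\perp$. If $H$ is ample, this face is non-zero, since otherwise Lemma \ref{base} (2) would allow us to decrease $\lambda$. Every non-zero element of it is $\omega$-negative.

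If $H$ is effective, we use a version of Shokurov's polytope argument (compare \cite[Section 14]{F1}). By \cite[Lemma 4.4]{F1}, over a neighborhood of $W$ both $\Delta$ and $\Delta+H$ are convex combinations of $\Q$-divisors $\Delta_1,\dots,\Delta_r$, where each $(X,\Delta_i)$ is log canonical and $m(K_X+\Delta_i)$ is Cartier for a fixed $m>0$. For each $w\in W$ and each extremal ray of $\NE_w$ that contains a curve, choose on it a curve of least $A$-degree. Call the set of these curves $\mathcal S$. Theorem \ref{local} (1), applied to $(X,\Delta_i)$, gives
\[
(K_X+\Delta_i)\cdot C\geq-(d+1)\qquad\text{for $C\in\mathcal S$}.
\]
So the vectors $(m(K_X+\Delta_i)\cdot C)_i\in\Z^r$ are bounded below. By Dickson's lemma, there is a finite subset $\mathcal S_0\subset\mathcal S$ such that each of these vectors dominates, in every coordinate, the vector of a curve in $\mathcal S_0$.

Let $0\leq t\leq1$. By Theorem \ref{local} for $(X,\Delta+tH)$, the class $\omega+tH$ is nef if and only if it is non-negative on $\mathcal S$, hence if and only if it is non-negative on $\mathcal S_0$. As $\mathcal S_0$ is finite, some $C\in\mathcal S_0$ has $(\omega+\lambda H)\cdot C=0$ and $\omega\cdot C<0$.
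\end{proof}

\begin{proof}[Proof of Theorem \ref{global-contr}]
Let $C_i$ be curves with $\pi(C_i)\to w\in W$ whose classes converge. The $[C_i]$ are determined by their values on finitely many line bundles. This is clear if $\dim N^1<\infty$. If $W$ is open, it follows from Lemma \ref{fg} with $U=W$ and $W'=\{w\}\cup\{\pi(C_i)\}_i$. These values are integers, so the sequence $[C_i]$ is eventually constant. Thus every face is isolated, and Theorem \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global-cone}]
A finite-dimensional face is closed and contains no line. So it is spanned by its extremal rays, and these are extremal rays of $\NE$. Hence (1) follows from Theorem \ref{stein} (1).

Let $F\neq\{0\}$ be a finite-dimensional negative face, and take $\mathcal A$ as in Theorem \ref{stein} (2). Let $B$ be given by Lemma \ref{HB} (3) for $D=\mathcal A$. The short curves orthogonal to $B$ have only finitely many classes. For each of these classes outside $F$, choose an element of $F^\perp$ that does not kill it. Together with $B$, these elements span a subspace that detects $F$. By Theorem \ref{approx}, $F$ contains a short curve. This proves (2).

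Part (3) follows because $(\omega+\eps\mathcal A)\cdot C_j<0$ implies $\eps\mathcal A\cdot C_j<d+1$. Part (4) follows from (2) and Theorems \ref{projective} and \ref{stein} (3).
\end{proof}

\section{Examples}\label{sec-ex}

We first prove Theorem \ref{counter}. The aim is to produce curves $\ell_g$, indexed by a group, such that each $\ell_g$ is numerically the average of two others. We find this relation in an algebraic model and then pass to a covering space.

\begin{say}[The model]\label{model}
Let $\mathbb V$ be the $12$-dimensional space of tuples $(a,b,v,u)$, where $a,b$ are traceless $2\times2$ matrices, $v=(v_1,v_2)$ is a pair of column vectors, and $u$ is a row vector. The group $\mathrm{GL}_2$ acts by change of basis. A tuple is \emph{stable} if no proper $(a,b)$-invariant subspace contains $v_1$ and $v_2$. The action on the stable locus $\mathbb V^s$ is free. Consider
\[
\rho\colon\mathcal X:=\mathbb V^s/\mathrm{GL}_2\longrightarrow\mathcal Y:=\mathbb V/\!\!/\mathrm{GL}_2 .
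\]
The tuples are representations of a quiver with dimension vector $(1,2)$, so the following standard facts apply \cite{king}, \cite{LP}. The variety $\mathcal X$ is smooth of dimension $8$. The normal affine variety $\mathcal Y$ parametrizes semisimple representations, and $\rho$ is semisimplification. The morphism $\rho$ is projective, and $\det\mathcal E$ is $\rho$-ample, where $\mathcal E$ is the tautological bundle of rank two.

A stable tuple is simple if and only if $\ker u$ contains no non-zero invariant subspace. This holds generically, so $\rho$ is birational. The bundle $\mathcal E$ is generated by the sections $v_i,av_i,bv_i$. The exact sequence
\[
0\to\mathcal End(\mathcal E)\to\mathfrak{sl}(\mathcal E)^{\oplus2}\oplus\mathcal E^{\oplus2}\oplus\mathcal E^\vee\to T_{\mathcal X}\to0
\]
gives $-K_{\mathcal X}=\det\mathcal E$. Degrees below are taken with respect to this line bundle unless another is named.
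\end{say}

\begin{say}[Conics and lines]\label{lines}
Let $Q\simeq\C^3$ be the closed subvariety of $\mathcal Y$ given by the tuples with $u=v=0$. Let $Q^\circ\subset Q$ be the Zariski open set on which $(a,b)$ is irreducible. Over $Q^\circ$, stability means $v\neq0$. So we have a $\PP^3$-bundle over $Q^\circ$, with $\mathcal E=\cO(1)^{\oplus2}$ on its fibers. The straight lines in these fibers have degree two, and we call them \emph{conics}.

Let $\mathcal P$ parametrize a point of $\mathcal X$ together with a one-dimensional invariant subspace of $\ker u$. It carries a line subbundle $\mathcal M_1\subset\mathcal E$, with quotient $\mathcal M_2$. In an adapted basis,
\begin{equation}\label{eq-tri}
(a,b)=\begin{pmatrix}\chi&\xi\\0&-\chi\end{pmatrix},\qquad
v=\begin{pmatrix}\eta\\ \kappa\end{pmatrix},\qquad u=(0,s),
\end{equation}
where $\chi,\xi,\eta,\kappa\in\C^2$ and $s\in\C$. A unipotent change of basis adds a multiple of $(-2\chi,\kappa)$ to $(\xi,\eta)$. Stability means that $\kappa\neq0$ and $(\xi,\eta)\notin\C(-2\chi,\kappa)$. Hence $\mathcal P$ is a bundle of planes $\PP(\C^4/\C(-2\chi,\kappa))$ over
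\[
\{(\chi,\kappa,s)\mid\kappa\neq0\}/\C^*=\C^2\times\mathrm{Bl}_0\C^2 .
\]
On each plane, $\mathcal M_1=\cO(1)$ and $\mathcal M_2=\cO$. The straight lines in these planes map to curves of degree one in $\mathcal X$, and we call these curves \emph{lines}.

The map $(\chi,s\kappa)\colon\mathcal P\to\C^4$ is proper, with connected fibers $\mathcal P_{\chi,c}$. The fiber $\mathcal P_{\chi,c}$ lies over the point $\iota(\chi,c)\in\mathcal Y$ given by \eqref{eq-tri} with $\xi=\eta=0$, $\kappa=c$ and $s=1$. At this point,
\[
\det a=-\chi_1^2,\quad \det b=-\chi_2^2,\quad uv=c,\quad uav=-\chi_1c,\quad ubv=-\chi_2c .
\]
So $\iota\colon\C^4\to\mathcal Y$ is finite. The only identifications it makes are $\iota(\chi,0)=\iota(-\chi,0)$. We put
\[
\chi_0:=(1,0),\qquad o:=\iota(0,0),\qquad p:=\iota(\pm\chi_0,0).
\]
\end{say}

\begin{lem}\label{fibers}
Every curve in a fiber of $\rho$ is numerically equivalent, in that fiber, to a non-negative combination of lines and conics. All curves over $o$ are numerically proportional. The cone of curves over $p$ is spanned by a line $\ell^+$ from $\mathcal P_{\chi_0,0}$ and a line $\ell^-$ from $\mathcal P_{-\chi_0,0}$.
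\end{lem}

\begin{proof}
A stable tuple outside the image of $\mathcal P$ either lies over $Q^\circ$ or is simple. In the second case its fiber is a point. So it suffices to consider the curves in $\mathcal P_{\chi,c}$. For $c\neq0$, this is one plane. For $c=0$, it is a $\PP^2$-bundle over $\PP^1$ with coordinate $[\kappa]$, so it has Picard number two. In this case $\mathcal M_2$ is the pull-back of $\cO_{\PP^1}(1)$.

Let $c=0$ and $\chi\neq0$. One of $a,b$ has distinct eigenvalues, so $\mathcal E\simeq\mathcal M_1\oplus\mathcal M_2$, and both summands are nef. A straight line in a plane has $(\mathcal M_1,\mathcal M_2)$-degrees $(1,0)$. The curve given by $\xi=0$ and $\eta=(1,0)$, with $[\kappa]$ varying, has degrees $(0,1)$. Hence these two curves span the cone of curves of $\mathcal P_{\chi,0}$. Exchanging the two basis vectors shows that the image of the second curve is a line from $\mathcal P_{-\chi,0}$.

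Let $c=\chi=0$. The curve $\xi=0$ maps to the single point of $\mathcal X$ with $a=b=u=0$ and $v$ invertible. So the line bundles pulled back from $\rho^{-1}(o)$ span only a one-dimensional subspace of $N^1(\mathcal P_{0,0})$. Thus all curves over $o$ are proportional.
\end{proof}

\begin{say}[Three arcs]\label{arcs}
Put $\theta=-\det a$. Over the open set $\{\re\theta>0\}\subset\mathcal Y$, the matrix $a$ has eigenvalues $\pm\sqrt\theta$, where $\re\sqrt\theta>0$. There $\mathcal E=L_+\oplus L_-$, with projections $\mathrm{pr}_\pm=\frac12(1\pm a/\sqrt\theta)$. The lines $\ell^+$ and $\ell^-$ have $(L_+,L_-)$-degrees $(1,0)$ and $(0,1)$. On this open set, consider the holomorphic functions
\[
h_+=u\,\mathrm{pr}_-v_1,\qquad h_-=u\,\mathrm{pr}_+v_1,\qquad h_0=\det(ab-ba).
\]
Where $h_\pm\neq0$, the form $u$ trivializes $L_\mp$. The commutator $ab-ba$ exchanges $L_+$ and $L_-$. Therefore
\begin{equation}\label{eq-iso}
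\begin{gathered}
L_\mp\simeq\cO\ \text{ and }\ L_\pm\simeq\det\mathcal E\quad\text{over }\{h_\pm\neq0\},\\
L_+\simeq L_-\quad\text{over }\{h_0\neq0\}.
\end{gathered}
\end{equation}

We define three arcs from $o$ to $p$. For $0\leq t\leq1$, put $\gamma_\pm(t)=\iota\bigl(\pm t\chi_0,(t-t^2,0)\bigr)$. Let $\gamma_0(t)\in Q$ be given by
\[
a=\begin{pmatrix}t&0\\0&-t\end{pmatrix},\qquad b=\begin{pmatrix}0&1\\t-t^2&0\end{pmatrix}.
\]
On each arc, $\theta=t^2$. In the interior of $\gamma_\nu$, where $\nu\in\{+,-,0\}$, the function $h_\nu$ has no zero and the other two functions vanish. The interior of $\gamma_0$ lies in $Q^\circ$. Let $\Theta$ be the union of the three arcs. Then $\iota^{-1}(\Theta)$ is the union of two arcs through $0$, and $Q\cap\Theta=\gamma_0$. In particular, both sets are connected.
\end{say}

\begin{lem}\label{nbhd}
The set $\Theta$ has a connected Stein open neighborhood $Y_0\subset\mathcal Y$ with the following properties.
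\begin{itemize}
\item[(1)] At each point of $Y_0$ with $1/3\leq\re\theta\leq2/3$, one of $|h_+|,|h_-|,|h_0|$ is strictly larger than the other two.
\item[(2)] The sets $\iota^{-1}(Y_0)$ and $Q^\circ\cap Y_0$ are connected.
\end{itemize}
\end{lem}

\begin{proof}
The points violating (1) form a closed set $T$ disjoint from $\Theta$. Embed $\mathcal Y$ as a closed subvariety of an affine space, and take an open ball $\mathbb B\supset\Theta$. Since $\Theta$ is a union of real arcs, a general complex hyperplane through a point outside $\Theta$ misses $\Theta$. By compactness, $T\cap\overline{\mathbb B}$ is covered by finitely many sets $\{|\phi_j|<\delta_j\}$, where $\phi_j$ is affine and $|\phi_j|>\delta_j$ on $\Theta$. Then
\[
Y'=\mathcal Y\cap\mathbb B\cap\textstyle\bigcap_j\{|\phi_j|>\delta_j\}
\]
is a Stein neighborhood of $\Theta$ satisfying (1).

Each of the manifolds $\iota^{-1}(Y')$ and $Q\cap Y'$ has exactly one component whose image in $Y'$ meets $\Theta$. Since $\iota$ is finite, the images of the other components form a closed analytic subset of $Y'$ disjoint from $\Theta$. By Cartan's Theorem A, there are finitely many holomorphic functions vanishing on this subset that have no common zero on $\Theta$. A general linear combination $\phi$ of them has no zero on $\Theta$. Let $Y_0$ be the component of $Y'\setminus\{\phi=0\}$ containing $\Theta$. It is Stein. It satisfies (2), because removing a proper analytic subset does not disconnect a complex manifold.
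\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\setcounter{step}{0}
\begin{step}[The covering]
Let $G$ be a group generated by $\alpha_+$ and $\alpha_-$, and put $\alpha_0=1$. Cover $Y_0$ by $U'=\{\re\theta<2/3\}$ and $U''=\{\re\theta>1/3\}$. Then $U'\cap U''=U_+\sqcup U_-\sqcup U_0$, where $U_\nu$ is the set on which $|h_\nu|$ is the largest.

Glue $U'\times G$ to $U''\times G$ as follows. For $y\in U_\nu$, identify $(y,g)\in U''\times G$ with $(y,g\alpha_\nu)\in U'\times G$. The result is a connected unramified covering $Y\to Y_0$. A covering of a Stein space is Stein \cite{stein}. Put $X=\mathcal X\times_{\mathcal Y}Y$. Then $X$ is an eight-dimensional manifold, $\pi\colon X\to Y$ is projective and bimeromorphic, and $-K_X$ is $\pi$-ample.

Write $o_g=(o,g)$ and $p_g=(p,g)$. A lift of $\gamma_\nu$ joins $o_{g\alpha_\nu}$ to $p_g$. Let $\ell_g$ be a line over $o_g$.
\end{step}

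\begin{step}[Relations among curves]
Consider finite sums of curves with non-negative real coefficients. Let $\approx$ be the equivalence relation generated by three operations on their summands: numerical equivalence within one fiber, deformation in a connected family, and passage to a limit as in Lemma \ref{limit} within such a family. Each operation preserves the numerical class. Each also preserves the property of being contracted by a given contraction, because locally over $Y$ this property is the vanishing of the degree of a nef line bundle.

By Lemma \ref{nbhd} (2) and path lifting, every line in $X$ deforms to some $\ell_g$, and every conic deforms to a conic over a lift of $\gamma_0$. Along the lifts of $\gamma_\pm$, the lines $\ell^\pm$ over $p_g$ deform to $\ell_{g\alpha_\pm}$.

Now take a conic over the lift of $\gamma_0$ that joins $o_g$ to $p_g$. Its limit over $o_g$ has degree two, so it is equivalent to $2\ell_g$ by Lemma \ref{fibers}. By \eqref{eq-iso}, its limit over $p_g$ has $(L_+,L_-)$-degrees $(1,1)$, so it is equivalent to $\ell^++\ell^-$. We conclude that
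\begin{equation}\label{eq-rel}
2\ell_g\approx\ell_{g\alpha_+}+\ell_{g\alpha_-}.
\end{equation}
By Lemma \ref{fibers}, it also follows that every curve is equivalent to a non-zero, non-negative combination of the $\ell_g$.
\end{step}

\begin{step}[Line bundles]
Call a function $f\colon G\to\Z$ \emph{harmonic} if $2f(g)=f(g\alpha_+)+f(g\alpha_-)$ for all $g$. For such an $f$, take the line bundles
\[
(\det\mathcal E)^{f(g)}\ \text{ over }U'\times\{g\},\qquad
L_+^{f(g\alpha_+)}\otimes L_-^{f(g\alpha_-)}\ \text{ over }U''\times\{g\}.
\]
By \eqref{eq-iso} they are isomorphic on the overlaps, and there are no triple overlaps. So they glue to a line bundle $L_f$ with $L_f\cdot\ell_g=f(g)$. If $f\geq0$, then $L_f$ is $\pi$-generated, since $\mathcal E$ is. Together with Step 2, this identifies $A^1$ with the group of harmonic functions.
\end{step}

\begin{step}[The free group]
Let $G$ be free on $\alpha_+$ and $\alpha_-$. Its Cayley graph, with edges from $h$ to $h\alpha_\pm$, is a tree. Fix $g\in G$ and remove the vertex $g$. Put $f=0$ on the component of $g\alpha_+$, put $f=2$ on the component of $g\alpha_-$, and put $f=1$ on the rest of $G$. This function is harmonic at $g$. It is harmonic at every other vertex because it is constant along every other edge. Thus $L_f$ is $\pi$-generated, with
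\begin{equation}\label{eq-sep}
L_f\cdot\ell_{g\alpha_+}=0,\qquad L_f\cdot\ell_{g\alpha_-}=2 .
\end{equation}

By \eqref{eq-rel} and \eqref{eq-sep}, no $\ell_g$ spans an extremal ray of the convex cone spanned by the curves. By Step 2, this cone has no extremal ray at all. Suppose that $\NE$ had an extremal ray. Then it would contain no line. Since $K_X$ is not nef, Theorem \ref{global-cone} would give an extremal ray spanned by a curve, which is impossible. This proves (1).

Let $\varphi\colon X\to Z$ be a contraction that is not an isomorphism. It contracts a curve. By Step 2 it contracts some $\ell_g$, and hence both $\ell_{g\alpha_+}$ and $\ell_{g\alpha_-}$. Take $f$ as above for this $g$, and let $X\to Z'$ be the Stein factorization of $X\to Z\times_Y\PP_Y(\pi_*L_f)$. By \eqref{eq-sep}, it contracts $\ell_{g\alpha_+}$ but not $\ell_{g\alpha_-}$. This proves (2).
\end{step}

\begin{step}[The cyclic group]
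Let $G=\Z$ and $\alpha_\pm=\pm1$. The harmonic functions are the affine ones. So $\dim N^1=2$, and $[\ell_n]=(1,n)$ in suitable coordinates. The closed cone spanned by these classes is a half-plane.\qedhere
\end{step}
\end{proof}

The next two examples show that the form of Theorem \ref{main} is forced.

\begin{ex}[{compare \cite[Example 11.9]{F1}}]\label{ex-cantor}
Let $X=\PP^1\times\C\to Y=\C$, and let $W$ be compact and totally disconnected. Then $A^1$ is the group of locally constant functions $W\to\Z$, and $\NE$ is the cone of finite positive measures on $W$. Its extremal rays are spanned by the fibers, which are the point masses. The ray of $X_w$ has a contraction if and only if $w$ is an isolated point of $W$. For a Cantor set, there are uncountably many negative extremal rays, and none of them is contractible.
\end{ex}

\begin{ex}\label{ex-bernoulli}
Consider $\mathcal X\times\C\to\mathcal Y\times\C$. For a word $\sigma=\sigma_1\cdots\sigma_k$ in the signs $\pm1$, put
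\[
x_\sigma=\sum_{j\leq k}\sigma_j3^{-j}+3^{-k}\sqrt{-1}.
\]
The segments from $x_\sigma$ to $x_{\sigma\pm}$ form a binary tree, which accumulates at the Cantor set $\mathcal K=\{\sum_{j\geq1}\pm3^{-j}\}$. Let $W$ be the compact set formed by $\Theta\times\mathcal K$ and the arcs
\[
(\gamma_0(t),x_\sigma),\qquad(\gamma_\pm(t),\,tx_\sigma+(1-t)x_{\sigma\pm}),\qquad 0\leq t\leq1 .
\]
Write $\ell(x)$ for a line over $(o,x)$. As in Step 2 above, such lines generate all curve classes, and $2\ell(x_\sigma)\equiv\ell(x_{\sigma+})+\ell(x_{\sigma-})$.

For $L\in A^1$, the function $x\mapsto L\cdot\ell(x)$ is locally constant near $\mathcal K$. Hence $L\cdot\ell(x_\sigma)$ is its mean, for the fair coin-tossing measure, over the cylinder $\mathcal K_\sigma$ of points with initial signs $\sigma$. Thus $N^1$ embeds in the space of locally constant functions on $\mathcal K$.

This embedding is surjective. Indeed, removing $(p,x_\sigma)$ splits $W$ into three disjoint relatively open sets, containing the arcs of types $+$, $-$ and $0$ that end there. Take $\det\mathcal E$, $(\det\mathcal E)^{-1}$ and $\cO$, respectively, over disjoint small neighborhoods of these sets. By \eqref{eq-iso}, they glue to $L_+\otimes L_-^{-1}$ near $(p,x_\sigma)$. The resulting function is $\pm1$ on $\mathcal K_{\sigma\pm}$ and $0$ elsewhere. These functions and the constants span all locally constant functions.

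So $\NE$ is the cone of finite positive measures on $\mathcal K$, and its extremal rays are spanned by the point masses. The class of the curve $\ell(x_\emptyset)$ is the coin-tossing measure. This measure has no atoms, so it is not a countable sum of extremal classes.
\end{ex}

The last example shows that Theorem \ref{global-cone} needs some assumption on $W$.

\begin{ex}\label{ex-subset}
Let $M$ be the variety of $3\times2$ matrices of rank at most one. Let $\widetilde M$ be its resolution by the total space of $\cO_{\PP^2}(-1)^{\oplus2}$, so that $-K_{\widetilde M}=\cO(1)$. The orthogonal projections of rank one $\C^2\to\C^2\subset\C^3$ form a two-sphere $\Sigma\subset M\setminus\{0\}$. Over the real cone $B=[0,1]\cdot\Sigma$, scaling gives a homotopy in $\widetilde M$ from $\Sigma$ to a straight line in $\PP^2$.

For $\widetilde M\times\C\to M\times\C$, put
\[
W=(\Sigma\times\{0\})\cup\bigcup_{n\geq1}B\times\{1/n\}.
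\]
Every curve is numerically a multiple of a straight line $C_n$ over some point $(0,1/n)$. For $L\in A^1$, the number $L\cdot C_n$ is the degree of $L$ on $\Sigma\times\{1/n\}$. It is eventually constant, because $L$ is defined near $\Sigma\times\{0\}$. Every eventually constant integer sequence is realized by taking powers of $\cO(1)$ over the components of a suitable neighborhood of $W$. So $\NE$ is the cone of finite positive measures on $\{1,2,\dots,\infty\}$, which contains no line. The point mass at $\infty$ spans a negative extremal ray that contains no curve.
\end{ex}

\end{document}
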